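\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\newtheorem*{corA}{Corollary A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{corC}{Corollary C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\h}{\mathsf h}

\begin{document}

\title[Noncommutative two-parameter Hardy spaces]{Failure of the atomic
decomposition for Hardy spaces of noncommutative martingales with two
parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46L52; Secondary 42B30, 46L53, 46L54, 60G48}

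\keywords{Noncommutative martingales, product Hardy spaces, atoms,
Cuculescu projections, Carleson's counterexample, freeness with amalgamation.}

\begin{abstract}
The conditioned martingale Hardy space $\h_1$ has an atomic decomposition for
classical martingales with two parameters, and also for noncommutative
martingales with one parameter. We prove that it has none for noncommutative
martingales with two parameters. The failure occurs for all $0<p\le1$, for
both the conditioned and the unconditioned column spaces, and it persists when
atoms may be supported in arbitrary projections. The filtration satisfies the
commutation condition (F4) and is generated by two one-parameter filtrations.
It is built in the von Neumann algebra of a right-angled Coxeter group. We
also show that Cuculescu's construction has no two-parameter analogue: for
filtrations of length $n$ the best constant lies between multiples of $\log n$
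and $\log^2n$. Finally, the Chang--Fefferman condition, tested on all adapted
families of projections, neither describes the dual of the Hardy space nor
implies a John--Nirenberg inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The atomic decomposition of martingale Hardy spaces has been extended in two
directions. Bernard~\cite{Be} and Weisz~\cite{W} treated classical martingales
with two parameters, in parallel with the product theory of Chang and
Fefferman~\cite{CF}. Bekjan, Chen, Perrin and Yin~\cite{BCPY} treated
noncommutative martingales with one parameter. Here we show that these two
theorems have no common generalization.

Let $\M$ be a von Neumann algebra with a normal faithful tracial state $\tau$.
A \emph{two-parameter filtration} is a family $(\M_{ij})_{i,j\ge0}$ of unital
von Neumann subalgebras, increasing in each index, whose trace-preserving
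conditional expectations satisfy
\begin{equation}\tag{F4}
 E_{ij}E_{i'j'}=E_{\min(i,i'),\,\min(j,j')}.
\end{equation}
It has \emph{length} $n$ if $\M_{ij}=\M_{\min(i,n),\min(j,n)}$ for all $i,j$.
We call it \emph{generated} if each $\M_{ij}$ is generated by $\M_{i0}$ and
$\M_{0j}$, as happens for a product of two filtrations. For $i,j\ge1$ put
\[
 d_{ij}=E_{ij}-E_{i-1,j}-E_{i,j-1}+E_{i-1,j-1}.
\]
These are mutually orthogonal projections on $L_2(\M)$. We write $L_2^0$ for
the closed span of their ranges. Following the one-parameter
theory~\cite{PX,JX}, for $x\in L_2^0$ set
\[
 \|x\|_{\HH_p^c}=\Big\|\Big(\sum_{i,j}|d_{ij}x|^2\Big)^{1/2}\Big\|_p,\qquad
 \|x\|_{\h_p^c}=\Big\|\Big(\sum_{i,j}E_{i-1,j-1}|d_{ij}x|^2\Big)^{1/2}\Big\|_p,
\]
where $|y|^2=y^*y$. For $0<p\le1$, the \emph{column Hardy spaces} $\HH_p^c$
and $\h_p^c$ are the corresponding completions of $L_2^0$. Both quasi-norms
dominate $\|d_{ij}x\|_p$, the second by the operator Jensen inequality. Thus
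$d_{ij}$ extends continuously from either space into $L_p(\M)$.

Since our result is negative, we adopt a generous notion of atom.

\begin{definition}\label{def:atom}
Let $0<p\le1$. An element $a\in L_2^0$ is a \emph{$(p,2)_c$-atom} if there is a
nonzero projection $q\in\M$ such that
\begin{enumerate}
\item[(i)] (Support) $(d_{ij}a)\,q=d_{ij}a$ for all $i,j\ge1$;
\item[(ii)] (Size) $\|a\|_2\le\tau(q)^{1/2-1/p}$.
\end{enumerate}
An \emph{atomic decomposition} of an element $x$ of $\HH_p^c$ or $\h_p^c$
consists of $(p,2)_c$-atoms $a_m$ and scalars $\lambda_m$ with
$\sum_m|\lambda_m|^p<\infty$, such that $\sum_m\lambda_md_{ij}a_m$ converges in
measure to $d_{ij}x$ for all $i,j$.
\end{definition}

The atoms of Bernard and Weisz satisfy (i) and (ii), and those of~\cite{BCPY}
satisfy the one-parameter versions of these conditions. Our mode of
convergence is implied by convergence in $\HH_p^c$, in $\h_p^c$, or in
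$L_1(\M)$.

Does every element of $\h_1^c$ have an atomic decomposition? The answer is
yes if $\M$ is commutative, and yes if there is only one parameter. To our
knowledge the remaining case has been open. We answer it in the negative,
with a quantitative estimate.

\begin{main}
For every integer $k\ge1$ there are a tracial von Neumann algebra $(\M,\tau)$,
a generated two-parameter filtration of length $2^{k+1}$, and an element
$x\in\M\cap L_2^0$ with $\|x\|_2=1$, such that the following hold for all
$0<p\le1$.
\begin{enumerate}
\item[(a)] $\displaystyle\|x\|_{\HH_p^c}^p=\|x\|_{\h_p^c}^p\le\frac6p\,k^{p/2-1}$.
\item[(b)] Every atomic decomposition of $x$ satisfies
$\sum_m|\lambda_m|^p\ge1/4$.
\end{enumerate}
\end{main}

The Main Theorem and its proof have three consequences. The first is the
qualitative form of the result.

\begin{corA}
There are a generated two-parameter filtration and a martingale which, for
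every $0<p\le1$, belongs to both $\HH_p^c$ and $\h_p^c$ but has no
decomposition into $(p,2)_c$-atoms.
\end{corA}

The second concerns stopping times. For $0<\lambda<1$, let $K_\lambda(n)$ be
the least constant $K$ with the following property. For every two-parameter
filtration of length $n$ and every projection $b\in\M_{nn}$, there are
projections $q_{ij}\in\M_{ij}$, $0\le i,j\le n$, with
\begin{equation}\label{eq:cuc2}
 q_{ij}E_{ij}(b)q_{ij}\le\lambda q_{ij}\qquad\text{and}\qquad
 \tau\Big(1-\bigwedge_{i,j}q_{ij}\Big)\le K\tau(b).
\end{equation}
The analogous constant is at most $1/\lambda$ in one parameter, by Cuculescu's
theorem~\cite{Cu}. It is at most $16/\lambda^2$ for commutative algebras, by
Cairoli's inequality~\cite{Cai}.

\begin{corB}
For $0<\lambda<1$ and $n\ge4$,
\[
 \log n\ \lesssim_\lambda\ K_\lambda(n)\ \lesssim_\lambda\ \log^2n .
\]
\end{corB}

The third concerns BMO. The open sets of Chang and Fefferman correspond to
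adapted families of projections. For $y\in L_2^0$ we therefore put
\[
 \mathcal C(y)=\sup\Big(\frac1{\tau(\bigvee_{i,j}u_{ij})}
 \sum_{i,j}\|(d_{ij}y)u_{ij}\|_2^2\Big)^{1/2},
\]
the supremum being over all projections $u_{ij}\in\M_{ij}$, not all zero.

\begin{corC}
The element $x$ of the Main Theorem satisfies $\mathcal C(x)\le1$. However,
the functional $y\mapsto\tau(x^*y)$ has norm at least $\sqrt k/6$ on $\HH_1^c$
and on $\h_1^c$, and $\|x\|_{\HH_p^c}\ge(\sqrt k/6)^{1-2/p}$ for $2<p<\infty$.
\end{corC}

We note two limits of these results. Our filtration is not a tensor product
of two filtrations, and we do not decide whether the Main Theorem holds within
that smaller class. We also do not determine the exact order of
$K_\lambda(n)$.

Section~\ref{sec:context} reviews earlier work and explains the mechanism of
the example. Section~\ref{sec:prelim} collects the tools we need on
projections, Coxeter groups and free probability. In Section~\ref{sec:key} we
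construct a family of projections and prove two key estimates for it. In
Section~\ref{sec:main} we turn this family into a martingale, derive the
corollaries, and then prove the Main Theorem.

All subalgebras are unital von Neumann subalgebras, and all conditional
expectations preserve the trace. We write $A\lesssim_\lambda B$ when
$A\le CB$ with $C$ depending only on $\lambda$. The \emph{right support} of
$y$ is the least projection $u$ with $yu=y$.

\section{Context and significance}\label{sec:context}

Carleson~\cite{Ca} discovered that conditions tested on single rectangles do
not govern the two-parameter theory. He constructed families of dyadic
rectangles that satisfy a packing condition in every rectangle, although their
union has very small area. See~\cite{F} for the consequences for BMO,
and~\cite{T} for a recursive account of the construction. Chang and
Fefferman~\cite{CF} and Bernard~\cite{Be} showed that a complete theory is
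recovered once rectangles are replaced by arbitrary open sets. Weisz
\cite[Chapter~3]{W} obtained the atomic decomposition of $\h_p$, $0<p\le1$,
for classical filtrations satisfying the condition (F4) of Cairoli and
Walsh~\cite{CW}. In these proofs one takes a level set of the square function,
selects the rectangles in which it has large density, and bounds the measure
of their union by the strong maximal theorem.

Noncommutative martingale Hardy spaces were introduced by Pisier and
Xu~\cite{PX}, and their conditioned versions by Junge and Xu~\cite{JX}. In one
parameter, the atomic decomposition of $\h_1^c$ was proved by duality
in~\cite{BCPY} and refined by Hong and Mei~\cite{HM}. Chen, Randrianantoanina
and Xu~\cite{CRX} gave a constructive proof, together with a decomposition
into algebraic atoms for $p<1$. In this theory sets are replaced by
projections, and stopping times by Cuculescu's projections.

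The maximal theorem itself survives in two noncommutative parameters. Applying
Junge's Doob inequality~\cite{J} twice to a projection $b$ gives a positive
$B$ with $E_{ij}(b)\le B$ for all $i,j$ and $\|B\|_2\le C\|b\|_2$. Hence the
single projection $q=\chi_{[0,\lambda]}(B)$ satisfies
$qE_{ij}(b)q\le\lambda q$ and $\tau(1-q)\le C^2\lambda^{-2}\tau(b)$. Endpoint
estimates of this type were studied by Conde-Alonso, Gonz\'alez-P\'erez and
Parcet~\cite{CGP}. But $q$ is not adapted, so multiplication by $q$ does not
preserve martingale differences. Corollary~B shows that this defect cannot be
removed.

Our example follows Carleson's recursion, with independence replaced by
freeness. In the classical recursion, two copies of the previous configuration
are placed on independent sets of measure $1/2$. They overlap, and after $k$
steps their union has measure of order $1/k$. Free copies overlap just as much
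in the sense of the trace, so the square function again concentrates on a
projection of trace of order $1/k$. However, free projections of small trace
have trivial intersection. The concentration is therefore only approximate,
and the support of the square function does not shrink. The main work is to
show that no other adapted choice of supports does better. For this we combine
an inequality for joins of free projections with an explicit telescoping
identity.

\section{Preliminaries}\label{sec:prelim}

\subsection{Projections}
We use the Kaplansky formula
\begin{equation}\label{eq:kap}
 \tau(P\vee Q)+\tau(P\wedge Q)=\tau(P)+\tau(Q),
\end{equation}
and its consequence $\tau(\bigvee_mP_m)\le\sum_m\tau(P_m)$. We also need the
following theorem.

\begin{theorem}[Cuculescu \cite{Cu}]\label{thm:cuc}
Let $\N_0\subset\dots\subset\N_n$ be subalgebras of $\M$ with conditional
expectations $\mathcal E_j$. Let $y\in\M$ be positive and $\delta>0$. There are
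projections $r_0\ge\dots\ge r_n$ with $r_j\in\N_j$,
$r_j\mathcal E_j(y)r_j\le\delta r_j$, and $\tau(1-r_n)\le\tau(y)/\delta$.
\end{theorem}

\subsection{Right-angled Coxeter groups}\label{sec:cox}
Subalgebras $\A_1,\A_2$ containing a subalgebra $\B$ are \emph{free over $\B$}
if the conditional expectation $E$ onto $\B$ vanishes on every alternating
product of elements of $\A_1\cap\ker E$ and $\A_2\cap\ker E$; see~\cite{VDN}.

Given a finite graph with vertex set $V$, let $\Gamma$ be the group generated
by involutions $g_v$, $v\in V$, subject to $g_vg_w=g_wg_v$ for adjacent $v,w$.
For $T\subset V$ let $\Gamma_T$ be the subgroup generated by the $g_v$ with
$v\in T$. Sending the remaining generators to $1$ defines a retraction of
$\Gamma$ onto $\Gamma_T$. It follows that $\Gamma_T$ is the group associated
with the induced graph on $T$, and that
$\Gamma_T\cap\Gamma_{T'}=\Gamma_{T\cap T'}$.

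We regard $\Gamma$ as a subset of its group von Neumann algebra, equipped with
the canonical trace, and write $L(T)$ for the subalgebra generated by
$\Gamma_T$. The conditional expectation $E_T$ onto $L(T)$ fixes $\Gamma_T$ and
annihilates $\Gamma\setminus\Gamma_T$. This gives the first two of the
following facts.
\begin{enumerate}
\item[(G1)] $E_TE_{T'}=E_{T\cap T'}$.
\item[(G2)] $E_T(g_v)=0$ if $v\notin T$.
\item[(G3)] If no vertex of $T\setminus T'$ is adjacent to a vertex of
$T'\setminus T$, then $L(T)$ and $L(T')$ are free over $L(T\cap T')$.
\end{enumerate}
For (G3), the presentations show that $\Gamma_{T\cup T'}$ is the free product
of $\Gamma_T$ and $\Gamma_{T'}$ amalgamated over $\Gamma_{T\cap T'}$, and the
normal form theorem gives freeness.

\subsection{Subordination}
In the rest of this section $\A_1,\A_2\subset\M$ are free over $\B$, and
$E_1,E_2,E$ are the conditional expectations onto $\A_1,\A_2,\B$. The next
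lemma is the subordination theorem of Biane~\cite{Bi} and
Voiculescu~\cite{V}, read on the real axis. We include a short proof, which
uses the fixed point equations of Belinschi, Mai and Speicher~\cite{BMS} and a
standard resolvent expansion.

\begin{lemma}\label{lem:sub}
Let $a_1\in\A_1$ and $a_2\in\A_2$ be positive, let $t>0$, and put
$R=(t+a_1+a_2)^{-1}$. There are $\omega_1,\omega_2\in\B$ with $\omega_s\ge t$
such that
\[
 E_s(R)=(\omega_s+a_s)^{-1}\quad(s=1,2),\qquad
 \omega_1+\omega_2=t+E(R)^{-1}.
\]
\end{lemma}

\begin{proof}
Define $\omega_s=E_s(R)^{-1}-a_s$. Since $R\le(t+a_s)^{-1}\in\A_s$, we have
$\omega_s\ge t$. Both $\omega_s$ and $E(R)^{-1}$ are real-analytic functions of
$t>0$. So it suffices to prove that $\omega_s\in\B$, and the last identity, for
large $t$.

For invertible $w\in\B$ with $\|w^{-1}\|$ small, put
\[
 h_s(w)=\big(E[(w+a_s)^{-1}]\big)^{-1}-w
 =E\big[a_s(1+w^{-1}a_s)^{-1}\big]\big(E[(1+w^{-1}a_s)^{-1}]\big)^{-1}.
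\]
The right side is an analytic function of $w^{-1}$ near $0$, with value
$E(a_s)$ at $0$. Hence, for large $t$, the map
$(w_1,w_2)\mapsto(t+h_2(w_2),\,t+h_1(w_1))$ is a strict contraction of the set
where $\|w_s-t\|\le1+\|a_1\|+\|a_2\|$ for $s=1,2$. Let $(w_1,w_2)$ be its fixed
point and put $F=w_1+w_2-t$. Then $E[(w_s+a_s)^{-1}]=F^{-1}$ for $s=1,2$.

The elements $\alpha_s=(w_s+a_s)^{-1}F-1\in\A_s$ satisfy $E\alpha_s=0$ and
$\|\alpha_s\|=O(1/t)$. Moreover
\[
 t+a_1+a_2=(w_1+a_1)+(w_2+a_2)-F
 =F(1+\alpha_1)^{-1}(1-\alpha_1\alpha_2)(1+\alpha_2)^{-1}.
\]
Thus $RF=(1+\alpha_2)(1-\alpha_1\alpha_2)^{-1}(1+\alpha_1)$, which is $1$ plus
the norm convergent sum of all nonempty alternating words in
$\alpha_1,\alpha_2$. By freeness, $E_s$ annihilates every such word except
$\alpha_s$. Therefore $E_s(R)=(1+\alpha_s)F^{-1}=(w_s+a_s)^{-1}$ and
$E(R)=F^{-1}$. In particular $\omega_s=w_s\in\B$.
\end{proof}

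\subsection{Joins of free projections}
The following lemma is known. It belongs to the analysis of atoms of
operator-valued free convolutions by Belinschi, Bercovici and Liu~\cite{BBL},
and it is contained in the free intersection formula of
\cite[Theorem~2.2]{At}. We prove the half that we need.

\begin{lemma}\label{lem:join}
For projections $P\in\A_1$ and $Q\in\A_2$, there is a projection $c\in\B$ with
\[
 \tau(P\vee Q)\ge\tau(P\vee c)+\tau(Q\vee c)-\tau(c).
\]
\end{lemma}

\begin{proof}
Let $r=P\wedge Q$, and let $c\in\B$ be the support of $E(r)$. Then $r\le c$,
because $\tau(r(1-c))=\tau(E(r)(1-c))=0$. By \eqref{eq:kap}, the assertion is
equivalent to
\[
 \tau(r)\le\tau(P\wedge c)+\tau(Q\wedge c)-\tau(c).
\]
This is trivial if $c=0$. Otherwise we pass to $c\M c$ with its normalized
trace. There $c\A_1c$ and $c\A_2c$ are free over $c\B c$, and $P\wedge c$ and
$Q\wedge c$ have meet $r$. So we may assume that $c=1$, that is, $E(r)$ is
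injective. With $a_1=1-P$ and $a_2=1-Q$, we must show that
\begin{equation}\label{eq:overfull}
 \tau(a_1)+\tau(a_2)\le1-\tau(r).
\end{equation}

Apply Lemma~\ref{lem:sub} and write $G=E(R)$. Since $(a_1+a_2)r=0$, we have
$tR\ge r$, and so $tG\ge E(r)$. Next,
\[
 \tau(\omega_sG)=\tau\big(\omega_sE_s(R)\big)
 =1-\tau\big(a_s(\omega_s+a_s)^{-1}\big).
\]
Also $\tau((\omega_1+\omega_2)G)=1+t\tau(G)\ge1+\tau(r)$. Hence
\begin{equation}\label{eq:sumres}
 \sum_{s=1,2}\tau\big(a_s(\omega_s+a_s)^{-1}a_s\big)\le1-\tau(r).
\end{equation}
Because $a_s$ is a projection, the resolvent identity gives
\[
 a_s(\omega_s+a_s)^{-1}a_s=f(a_s\omega_s^{-1}a_s),\qquad f(u)=\frac u{1+u}.
\]
From $\omega_1+\omega_2=t+G^{-1}$ and $\omega_1,\omega_2\ge t$ we get
$\omega_s\le G^{-1}$. Thus $\omega_s^{-1}\ge G\ge E(r)/t$. As $f$ is operator
monotone, the $s$-th term of \eqref{eq:sumres} is at least
$\tau\big(f(a_sE(r)a_s/t)\big)$. When $t\to0$ this tends to the trace of the
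support of $a_sE(r)a_s$. That support is $a_s$, since $E(r)$ is injective.
This proves \eqref{eq:overfull}.
\end{proof}

\section{A free Carleson configuration and two key estimates}\label{sec:key}

\subsection{The configuration}
Fix $k\ge1$ and let $n=2^k$. The \emph{dyadic intervals} are the sets obtained
from $\{1,\dots,n\}$ by repeated bisection, down to single points. Let $\D$ be
the family of dyadic intervals other than $\{1,\dots,n\}$ itself. We write
$K^-$ and $K^+$ for the left and right halves of a dyadic interval $K$ with
$|K|\ge2$. Accordingly, each member of $\D$ is either \emph{left} or
\emph{right}.

Consider the graph with vertex set $V=\D\sqcup Z$, where $|Z|=2n$. Two distinct
intervals are adjacent exactly when they intersect, that is, when they are
nested. Each vertex of $Z$ is adjacent to all other vertices. Let $\M=L(V)$,
as in Section~\ref{sec:cox}. The generators indexed by $Z$ are central, and we
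denote them by $\varepsilon_1,\dots,\varepsilon_n$ and
$\varepsilon_1',\dots,\varepsilon_n'$. They will serve as random signs.

Define
\[
 p_I=\frac{1+g_I}2\quad(I\in\D),\qquad
 e_\nu=\prod_{I\in\D,\ I\ni\nu}p_I\quad(1\le\nu\le n),\qquad
 S=\sum_{\nu=1}^ne_\nu .
\]
The $k$ factors of $e_\nu$ commute and are independent. So $e_\nu$ is a
projection of trace $2^{-k}$, and $\tau(S)=1$. Finally, put
\[
 T_\nu=Z\cup\{I\text{ right}:\min I\le\nu\}\cup\{I\text{ left}:\max I\ge\nu\},
 \qquad \N_\nu=L(T_\nu).
\]
Every $I\in\D$ containing $\nu$ lies in $T_\nu$, so $e_\nu\in\N_\nu$.

\subsection{Concentration of $S$}

\begin{prop}\label{prop:S}
For $0<p\le1$ we have $\tau(S^{p/2})\le(6/p)\,k^{p/2-1}$.
\end{prop}

\begin{proof}
For a dyadic interval $K$ let
$S_K=\sum_{\nu\in K}\prod_{\nu\in I\subsetneq K}p_I$. Then $S_{\{\nu\}}=1$,
$S_{\{1,\dots,n\}}=S$, and
\[
 S_K=a_1+a_2,\qquad a_1=p_{K^-}S_{K^-},\quad a_2=p_{K^+}S_{K^+}.
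\]
The distribution of $S_K$ depends only on $h=\log_2|K|$. Put
$\varphi_h(t)=\tau\big(S_K(t+S_K)^{-1}\big)\in(0,1)$ for $t>0$. We claim that
\begin{equation}\label{eq:phi}
 t=\frac{1-\varphi}{\varphi}\Big(\frac{1-\varphi}{1-\varphi/2}\Big)^h,
 \qquad\text{where }\varphi=\varphi_h(t).
\end{equation}

For $h=0$ this says that $\varphi=1/(1+t)$. Let $h\ge1$. The operators $a_1$
and $a_2$ involve only subintervals of $K^-$ and of $K^+$ respectively, so
they are free over $\mathbb C$ by (G3). The projection $p_{K^\pm}$ commutes
with $S_{K^\pm}$ and is independent of it. Hence
\[
 \omega\,\tau\big((\omega+a_s)^{-1}\big)=1-\tfrac12\varphi_{h-1}(\omega)
 \qquad(\omega>0,\ s=1,2).
\]
Apply Lemma~\ref{lem:sub} with $\B=\mathbb C$, and let
$G=\tau((t+S_K)^{-1})$. Since $a_1$ and $a_2$ have the same distribution, and
$\omega\mapsto\tau((\omega+a_1)^{-1})$ is strictly decreasing, we have
$\omega_1=\omega_2=:\omega$. Thus
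\[
 \omega G=1-\tfrac12\varphi_{h-1}(\omega),\qquad tG=1-\varphi_h(t),\qquad
 2\omega G=tG+1 .
\]
It follows that $\varphi_{h-1}(\omega)=\varphi_h(t)=\varphi$ and
$t=\omega(1-\varphi)/(1-\varphi/2)$. Now \eqref{eq:phi} follows by induction.

Take $h=k$. Since $1-\varphi\le(1-\varphi/2)^2$, we obtain
$t\varphi\le e^{-k\varphi/2}$. In terms of $u(r)=k\varphi_k(kr)$ this reads
$ru\le e^{-u/2}$. Consequently $u(r)\le1/r$ for all $r>0$, and
$u(r)\le1+2\log(1/r)$ for $r\le1$. With $\sigma=p/2\le1/2$,
\begin{align*}
 \tau(S^\sigma)&=\frac{\sin\pi\sigma}{\pi}\int_0^\infty t^{\sigma-1}\varphi_k(t)\,dt
 =\frac{\sin\pi\sigma}{\pi}\,k^{\sigma-1}\int_0^\infty r^{\sigma-1}u(r)\,dr\\
 &\le\sigma k^{\sigma-1}\Big(\frac1\sigma+\frac2{\sigma^2}+\frac1{1-\sigma}\Big)
 \le\Big(2+\frac4p\Big)k^{p/2-1}.\qedhere
\end{align*}
\end{proof}

\subsection{The packing theorem}
A family $u=(u_\nu)_{\nu=1}^n$ of projections is \emph{admissible} if
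$u_\nu\in\N_\nu$ for every $\nu$. For such a family we write
\[
 |u|=\tau\Big(\bigvee_\nu u_\nu\Big),\qquad
 \mu(u)=\sum_\nu\tau(u_\nu e_\nu).
\]
The following theorem is our second key estimate. In Carleson's commutative
configuration it is false already for $u_\nu=e_\nu$.

\begin{theorem}\label{thm:pack}
Every admissible family satisfies $\mu(u)\le|u|$.
\end{theorem}

\begin{proof}
For $1\le\nu<n$ let
\[
 C_\nu=T_\nu\cap T_{\nu+1}
 =Z\cup\{I\text{ right}:\min I\le\nu\}\cup\{I\text{ left}:\max I>\nu\}.
\]

\emph{Step 1: localizing the join.} Put $P_\nu=T_1\cup\dots\cup T_\nu$. This
set consists of $Z$, all left intervals, and the right intervals with
$\min I\le\nu$. Thus $P_\nu\cap T_{\nu+1}=C_\nu$. The members of
$P_\nu\setminus C_\nu$ are intervals contained in $\{1,\dots,\nu\}$. The
members of $T_{\nu+1}\setminus C_\nu$ are intervals contained in
$\{\nu+1,\dots,n\}$. By (G3), $L(P_\nu)$ and $\N_{\nu+1}$ are free over
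$L(C_\nu)$.

Let $U_\nu=u_1\vee\dots\vee u_\nu\in L(P_\nu)$ and $c_0=c_n=0$. We choose
projections $c_\nu\in L(C_\nu)$ by downward induction. Suppose that
$2\le\nu\le n$ and that $c_\nu\in\N_\nu$ has been chosen. Apply
Lemma~\ref{lem:join} to $U_{\nu-1}$ and $u_\nu\vee c_\nu$. This gives
$c_{\nu-1}\in L(C_{\nu-1})$ such that
\[
 \tau(U_\nu\vee c_\nu)\ge\tau(U_{\nu-1}\vee c_{\nu-1})+\tau(v_\nu)-\tau(c_{\nu-1}),
\]
where $v_\nu=u_\nu\vee c_{\nu-1}\vee c_\nu$. Since $U_1\vee c_1=v_1$, adding
these inequalities yields
\begin{equation}\label{eq:chain}
 |u|\ge\sum_{\nu=1}^n\tau(v_\nu)-\sum_{\nu=1}^{n-1}\tau(c_\nu).
\end{equation}

\emph{Step 2: a telescoping identity.} For a dyadic interval $K$ let
$e_K=\prod_{I\in\D,\,I\supseteq K}p_I$, where an empty product equals $1$. For
$I\in\D$ with parent $\widehat I$, let $f_I=e_{\widehat I}(1-p_I)$. This is a
projection, equal to $e_{\widehat I}-e_I$. Hence
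\begin{equation}\label{eq:tele}
 \sum_{I\in\D,\ I\supseteq K}f_I=1-e_K .
\end{equation}
Define positive operators
\[
 X_\nu=\sum_{I\ni\nu,\ I\text{ left}}f_I,\qquad
 Y_\nu=\sum_{I\ni\nu,\ I\text{ right}}f_I .
\]
Taking $K=\{\nu\}$ in \eqref{eq:tele} gives
\begin{equation}\label{eq:XY1}
 X_\nu+Y_\nu=1-e_\nu .
\end{equation}

Now let $\nu<n$, and let $K$ be the smallest dyadic interval containing $\nu$
and $\nu+1$. Then $\nu=\max K^-$ and $\nu+1=\min K^+$. So every dyadic interval
that contains $\nu$ and is strictly contained in $K^-$ is right. Likewise,
every dyadic interval that contains $\nu+1$ and is strictly contained in $K^+$
is left. By \eqref{eq:tele},
\[
 X_\nu+Y_{\nu+1}=1-e_K+f_{K^-}+f_{K^+}=1-\tfrac12e_K\,(g_{K^-}+g_{K^+}).
\]
Every $I\in\D$ containing $K$ lies in $C_\nu$, so $e_K\in L(C_\nu)$. Neither
$K^-$ nor $K^+$ lies in $C_\nu$. Therefore (G2) gives
\begin{equation}\label{eq:XY2}
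 E_{C_\nu}(X_\nu+Y_{\nu+1})=1 .
\end{equation}

\emph{Step 3: conclusion.} We have $c_\nu\in L(C_\nu)$, $c_\nu\le v_\nu$ and
$c_\nu\le v_{\nu+1}$. So \eqref{eq:XY2} implies
\[
 \tau(c_\nu)=\tau(c_\nu X_\nu)+\tau(c_\nu Y_{\nu+1})
 \le\tau(v_\nu X_\nu)+\tau(v_{\nu+1}Y_{\nu+1}).
\]
Insert this in \eqref{eq:chain}, and use \eqref{eq:XY1} and $v_\nu\ge u_\nu$:
\[
 |u|\ge\sum_\nu\tau\big(v_\nu(1-X_\nu-Y_\nu)\big)
 =\sum_\nu\tau(v_\nu e_\nu)\ge\mu(u).\qedhere
\]
\end{proof}

For $p<1$ we need a version of Theorem~\ref{thm:pack} that remains valid after
a small admissible family has been removed.

\begin{lemma}\label{lem:absorb}
For every admissible family $u$ there is an admissible family $w$, with
$w_\nu\ge u_\nu$ for all $\nu$ and $\mu(w)\le2|u|$, such that
\[
 \sum_\nu\|u'_\nu(1-w_\nu)e_\nu\|_2^2\le2|u'|
 \qquad\text{for every admissible }u'.
\]
\end{lemma}

\begin{proof}
Let $\Phi(w)=\mu(w)-2|w|$. For admissible families, write $w\preceq w'$ if
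$w_\nu\le w'_\nu$ for all $\nu$ and $\Phi(w)\le\Phi(w')$. By normality of
$\tau$, the function $\Phi$ is continuous along increasing nets. So Zorn's
lemma provides a maximal $w$ with $u\preceq w$. By Theorem~\ref{thm:pack},
\[
 -2|u|\le\Phi(u)\le\Phi(w)\le-\mu(w),
\]
which is the first estimate.

Given $u'$, put $w'_\nu=w_\nu\vee u'_\nu$. Maximality gives
$\Phi(w')\le\Phi(w)$, and hence
\[
 \mu(w')-\mu(w)\le2(|w'|-|w|)\le2|u'|.
\]
Finally, $u'_\nu(1-w_\nu)=u'_\nu(w'_\nu-w_\nu)$. Therefore
$\|u'_\nu(1-w_\nu)e_\nu\|_2^2\le\tau\big((w'_\nu-w_\nu)e_\nu\big)$, and we sum
over $\nu$.
\end{proof}

\section{The counterexample}\label{sec:main}

\subsection{The filtration and the martingale}
We keep the notation of Section~\ref{sec:key}. Let $\M_{ij}$ be generated by
the following two sets of involutions:
\begin{align*}
 &\{g_I: I\text{ right},\ 2\min I-1\le i\}\cup\{\varepsilon_s:2s\le i\},\\
 &\{g_I: I\text{ left},\ 2(n+1-\max I)-1\le j\}\cup\{\varepsilon'_s:2s\le j\}.
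\end{align*}
The first set increases with $i$ and is empty for $i=0$. The second increases
with $j$ and is empty for $j=0$. They are always disjoint. By (G1), the family
$(\M_{ij})$ is a generated two-parameter filtration of length $2n=2^{k+1}$.

For $1\le\nu\le n$ put
\[
 (i_\nu,j_\nu)=\big(2\nu,\ 2(n+1-\nu)\big),\qquad D_\nu=d_{i_\nu j_\nu}.
\]
Both $\M_{i_\nu j_\nu}$ and $\M_{i_\nu-1,\,j_\nu-1}$ have among their
generators exactly those $g_I$ for which $I\in T_\nu\cap\D$. In particular
\begin{equation}\label{eq:incl}
 e_\nu\in\M_{i_\nu-1,\,j_\nu-1}\subset\M_{i_\nu j_\nu}\subset\N_\nu .
\end{equation}
Define
\[
 x=\sum_{\nu=1}^n\varepsilon_\nu\,\varepsilon'_{n+1-\nu}\,e_\nu .
\]
The sign $\varepsilon_\nu$ enters the filtration at $i=i_\nu$, and
$\varepsilon'_{n+1-\nu}$ enters at $j=j_\nu$. Hence
$D_\nu x=\varepsilon_\nu\varepsilon'_{n+1-\nu}e_\nu$, and all other differences
of $x$ vanish. By \eqref{eq:incl},
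\begin{equation}\label{eq:sq}
 \sum_{i,j}|d_{ij}x|^2=\sum_{i,j}E_{i-1,j-1}|d_{ij}x|^2=S,
 \qquad\|x\|_2^2=\tau(S)=1 .
\end{equation}

\subsection{The main theorem and its corollaries}
We can now state the Main Theorem for this example.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $\M$, $(\M_{ij})$ and $x$ be as above, and let $0<p\le1$. Then
$\|x\|_{\HH_p^c}^p=\|x\|_{\h_p^c}^p\le(6/p)k^{p/2-1}$, and every decomposition
of $x$ into $(p,2)_c$-atoms satisfies $\sum_m|\lambda_m|^p\ge1/4$.
\end{theorem}

The lower bound has the right order, since $x$ is itself an atom with $q=1$.
We derive the corollaries first, and prove the theorem in
Section~\ref{sec:proof}.

\begin{corollary}[Corollary A]
There are a generated two-parameter filtration and a martingale which, for
every $0<p\le1$, belongs to both $\HH_p^c$ and $\h_p^c$ but has no
decomposition into $(p,2)_c$-atoms.
\end{corollary}

\begin{proof}
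For $l\ge1$ let $(\M^{(l)},\tau_l)$ and $x^{(l)}$ be the example with
$k=4^{l^2}$. Equip $\bigoplus_l\M^{(l)}$ with the trace
$\tau=\sum_l2^{-l}\tau_l$ and the direct sum of the filtrations, which is again
generated. By Theorem~\ref{thm:main}, the $p$-th power of either Hardy
quasi-norm of $2^{l^2}x^{(l)}$, computed with $\tau$, is at most
\[
 2^{-l}\,2^{pl^2}\,\frac6p\,\big(4^{l^2}\big)^{-1/2}\le\frac6p\,2^{-l}.
\]
So $y=\sum_l2^{l^2}x^{(l)}$ converges in $\HH_p^c$ and in $\h_p^c$.

Suppose that $y$ has an atomic decomposition with atoms $a_m$ and coefficients
$\lambda_m$. Let $z_l$ be the unit of $\M^{(l)}$. If $a$ is an atom with
projection $q$, and $z_lq\ne0$, then $\tau(q)\ge2^{-l}\tau_l(z_lq)$. Therefore
\[
 \|z_la\|_{L_2(\tau_l)}\le2^{l/2}\tau(q)^{1/2-1/p}
 \le2^{l/p}\,\tau_l(z_lq)^{1/2-1/p}.
\]
If $z_lq=0$, then $z_la=0$. In both cases $2^{-l/p}z_la$ is an atom for
$\M^{(l)}$. Multiplying the decomposition by $z_l$ thus gives an atomic
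decomposition of $x^{(l)}$ with coefficients $2^{l/p-l^2}\lambda_m$. By
Theorem~\ref{thm:main}, $\sum_m|\lambda_m|^p\ge2^{pl^2-l}/4$ for every $l$.
This is impossible.
\end{proof}

\begin{corollary}[Corollary B]
For $0<\lambda<1$ and $n\ge4$ we have
$\log n\lesssim_\lambda K_\lambda(n)\lesssim_\lambda\log^2n$.
\end{corollary}

\begin{proof}
\emph{Lower bound.} Since $K_\lambda$ is nondecreasing, it suffices to show
that $K_\lambda(2^{k+1})\gtrsim_\lambda k$. We use the example above. Choose
$\delta>0$ with $(6\sqrt\delta)^{1/2}=(1-\sqrt\lambda)/2$, and let
$b=\chi_{(\delta k,\infty)}(S)$. Then $\tau(b)\le1/(\delta k)$. By
Proposition~\ref{prop:S},
\[
 \sum_\nu\|(1-b)e_\nu\|_2^2=\tau\big(S(1-b)\big)
 \le\sqrt{\delta k}\;\tau(S^{1/2})\le6\sqrt\delta .
\]
Let $(q_{ij})$ satisfy \eqref{eq:cuc2} with constant $K$. Put
$\xi_\nu=q_{i_\nu j_\nu}e_\nu\in\M_{i_\nu j_\nu}$. Then
\[
 \|b\xi_\nu\|_2^2=\tau\big(\xi_\nu^*E_{i_\nu j_\nu}(b)\xi_\nu\big)
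 \le\lambda\|\xi_\nu\|_2^2 ,
\]
and so
\begin{align*}
 \|\xi_\nu\|_2^2&=\tau(\xi_\nu^*be_\nu)+\tau\big(\xi_\nu^*(1-b)e_\nu\big)\\
 &\le\|\xi_\nu\|_2\big(\sqrt\lambda\,\|e_\nu\|_2+\|(1-b)e_\nu\|_2\big).
\end{align*}
By Minkowski's inequality, $\sum_\nu\|\xi_\nu\|_2^2\le\theta^2$, where
$\theta=(1+\sqrt\lambda)/2<1$. The family $u_\nu=1-q_{i_\nu j_\nu}$ is
admissible by \eqref{eq:incl}. Theorem~\ref{thm:pack} now gives
\[
 \frac K{\delta k}\ge K\tau(b)\ge|u|\ge\mu(u)
 =1-\sum_\nu\|\xi_\nu\|_2^2\ge1-\theta^2 .
\]

\emph{Upper bound.} We combine Theorem~\ref{thm:cuc} with the dyadic splitting
of Rademacher and Menshov. Consider any filtration of length $n$ and a
projection $b\in\M_{nn}$. Put $\delta=\lambda/4$ and
$L=1+\lfloor\log_2(n+1)\rfloor$.

Apply Theorem~\ref{thm:cuc} to $b$ and $(\M_{in})_i$ at level $\delta$,
obtaining projections $r_i$. The projections $b_i=1-r_i\in\M_{in}$ increase
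with $i$, and $\tau(b_n)\le\tau(b)/\delta$. Moreover,
\[
 E_{in}(b)\le2r_iE_{in}(b)r_i+2b_iE_{in}(b)b_i\le2\delta+2b_i .
\]
Let $\mathcal J$ be the family of intervals
$\{2^sm,\dots,2^s(m+1)-1\}$, with integers $s,m\ge0$, that are contained in
$\{0,\dots,n\}$. They have $L$ different lengths, and each set
$\{0,\dots,i\}$ is a disjoint union of at most $L$ of them. For
$J\in\mathcal J$ put $b_J=b_{\max J}-b_{\min J-1}$, where $b_{-1}=0$. Then
$\sum_{J\in\mathcal J}\tau(b_J)\le L\tau(b_n)$.

Since $b_J\in\M_{\max J,n}$, condition (F4) gives
$E_{\max J,j}(b_J)=E_{nj}(b_J)$. Apply Theorem~\ref{thm:cuc} to $b_J$ and
$(\M_{\max J,j})_j$ at level $\delta/L$, obtaining projections $r_{J,j}$. Set
\[
 q_{ij}=\bigwedge_{J\in\mathcal J,\ \max J\le i}r_{J,j}\ \in\M_{ij}.
\]
We have $E_{ij}(b)=E_{nj}E_{in}(b)\le2\delta+2E_{nj}(b_i)$, and $b_i$ is a sum
of at most $L$ projections $b_J$ with $\max J\le i$. Hence
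\[
 q_{ij}E_{ij}(b)q_{ij}\le\Big(2\delta+2L\,\frac\delta L\Big)q_{ij}=\lambda q_{ij}.
\]
Finally,
\[
 \tau\Big(1-\bigwedge_{i,j}q_{ij}\Big)
 \le\sum_{J\in\mathcal J}\frac L\delta\,\tau(b_J)
 \le\frac{16L^2}{\lambda^2}\,\tau(b).\qedhere
\]
\end{proof}

\begin{corollary}[Corollary C]
We have $\mathcal C(x)\le1$. The functional $y\mapsto\tau(x^*y)$ has norm at
least $\sqrt k/6$ on $\HH_1^c$ and on $\h_1^c$, and
$\|x\|_{\HH_p^c}\ge(\sqrt k/6)^{1-2/p}$ for $2<p<\infty$.
\end{corollary}

\begin{proof}
Given projections $u_{ij}\in\M_{ij}$, the family $u_\nu=u_{i_\nu j_\nu}$ is
admissible. By Theorem~\ref{thm:pack},
\[
 \sum_{i,j}\|(d_{ij}x)u_{ij}\|_2^2=\mu(u)\le|u|
 \le\tau\Big(\bigvee_{i,j}u_{ij}\Big).
\]
The second assertion follows by taking $y=x$ and using
Theorem~\ref{thm:main}. For the third, H\"older's inequality gives
\[
 1=\tau(S)\le\tau(S^{1/2})^{\frac{p-2}{p-1}}\,\tau(S^{p/2})^{\frac1{p-1}}.
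\]
Thus $\tau(S^{p/2})\ge(\sqrt k/6)^{p-2}$, by Proposition~\ref{prop:S}.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The estimate for the Hardy quasi-norms follows from \eqref{eq:sq} and
Proposition~\ref{prop:S}.

Consider an atomic decomposition of $x$ with atoms $a_m$, associated
projections $q_m$, and nonzero coefficients $\lambda_m$. Put
$\Lambda=\sum_m|\lambda_m|^p$. Let $u^m_\nu$ be the right support of
$D_\nu a_m$. Since $D_\nu a_m\in L_2(\M_{i_\nu j_\nu})$, the family
$u^m=(u^m_\nu)_\nu$ is admissible by \eqref{eq:incl}. The support condition
gives $u^m_\nu\le q_m$, and so $|u^m|\le\tau(q_m)$.

Call $m$ \emph{narrow} if $\tau(q_m)\le|\lambda_m|^p$, and \emph{wide}
otherwise. We remove the narrow atoms by using their supports. The family
$u_\nu=\bigvee_{m\text{ narrow}}u^m_\nu$ is admissible, and $|u|\le\Lambda$.
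Let $w$ be the family given by Lemma~\ref{lem:absorb}. Then
\begin{equation}\label{eq:lower}
 \sum_\nu\tau\big(e_\nu(1-w_\nu)\big)=1-\mu(w)\ge1-2\Lambda .
\end{equation}
Moreover $(D_\nu a_m)(1-w_\nu)=0$ for narrow $m$. Therefore
\begin{equation}\label{eq:series}
 (D_\nu x)(1-w_\nu)=\sum_{m\text{ wide}}\lambda_m(D_\nu a_m)(1-w_\nu),
\end{equation}
with convergence in measure.

For wide $m$, the size condition and $1-1/p\le0$ give
\begin{equation}\label{eq:wide}
 |\lambda_m|\,\|a_m\|_2\,\tau(q_m)^{1/2}
 \le|\lambda_m|\,\tau(q_m)^{1-1/p}\le|\lambda_m|^p .
\end{equation}
Since $\|D_\nu a_m\|_1\le\|a_m\|_2\,\tau(q_m)^{1/2}$, the series
\eqref{eq:series} converges absolutely in $L_1(\M)$. We may thus multiply it on
the right by the bounded operator $(D_\nu x)^*$ and take traces term by term.
Recall that $D_\nu x$ is $e_\nu$ times a central unitary, and that
$D_\nu a_m=(D_\nu a_m)u^m_\nu$. We obtain
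\begin{align*}
 \sum_\nu\tau\big(e_\nu(1-w_\nu)\big)
 &\le\sum_{m\text{ wide}}|\lambda_m|\sum_\nu
   \|D_\nu a_m\|_2\,\|u^m_\nu(1-w_\nu)e_\nu\|_2\\
 &\le\sum_{m\text{ wide}}|\lambda_m|\,\|a_m\|_2\,\big(2\tau(q_m)\big)^{1/2}
 \le\sqrt2\,\Lambda .
\end{align*}
The second inequality uses the Cauchy--Schwarz inequality, the orthogonality
of the $D_\nu$, and Lemma~\ref{lem:absorb}. The third is \eqref{eq:wide}.
Comparing with \eqref{eq:lower}, we conclude that
$\Lambda\ge1/(2+\sqrt2)>1/4$.
\end{proof}

\end{document}
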